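\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The one-phase theorem for harmonic measure]{A short proof of the one-phase theorem for harmonic measure in two-sided NTA domains}
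\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Azzam, Mourgoglou and Tolsa: for a two-sided chord-arc domain in $\R^3$, if the logarithm of the Poisson kernel is in $\VMO$, then so is the unit normal, while this implication is false in all higher dimensions. The proof uses no singular integrals, no boundary Harnack principle and no regularity theory for free boundaries. We show directly that blow-ups have a divergence free stress tensor, and we classify the conical ones by means of its Airy function.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity that a domain inherits from its Poisson kernel $h$. By the work of Alt and Caffarelli \cite{AC} and Jerison \cite{Jerison}, a sufficiently flat domain with AD-regular boundary is of class $C^{1,\alpha}$ as soon as $\log h\in C^\alpha$. Kenig and Toro found the counterpart of this fact for $\alpha=0$. Below, $\sigma$ is the surface measure and $\vec n$ the outer unit normal. The pole of $h$ is an interior point for bounded domains, and is at infinity for unbounded ones.

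\begin{theorema}[\cite{KT03}; see also \cite{AMT}]
For a chord-arc domain in $\R^d$ which is Reifenberg flat with a small enough constant, the conditions $\log h\in\VMO(\sigma)$ and $\vec n\in\VMO(\sigma)$ are equivalent.
\end{theorema}

Flatness cannot simply be dropped: there are non-flat cones with constant Poisson kernel, in $\R^3$ \cite[Section 2.7]{AC} and in $\R^4$ \cite[Proposition 3.1]{KT99}. These cones have disconnected exterior. Kenig and Toro \cite{KT06} and Bortz and Hofmann \cite{BH} dispensed with flatness by assuming that the Poisson kernels of both sides have logarithms in $\VMO$, and asked whether one kernel suffices when the exterior is also a chord-arc domain. Azzam, Mourgoglou and Tolsa gave the answer.

\begin{theorem}[\cite{AMT}]\label{teo}
Let $\Omega\subset\R^3$ be a two-sided chord-arc domain, and let $h$ be its Poisson kernel, with pole in $\Omega$ if $\Omega$ is bounded and at infinity otherwise. If $\log h\in\VMO(\sigma)$, then $\vec n\in\VMO(\sigma)$.

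In contrast, for each $d\ge4$ there is a two-sided chord-arc domain in $\R^d$ with $h\equiv1$ and $\vec n\notin\VMO(\sigma)$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{teo}. The argument of \cite{AMT}, the only earlier one known to us, runs as follows. First, the gradient of the Green function is estimated through the jump relations for the Riesz transform. This estimate is fed into the blow-up theorems of \cite{KT03}, which yield a limit domain with Poisson kernel $1$. The blow-downs of that domain are cones, by the monotonicity formula of Weiss \cite{Weiss}, and they are flat by a mean curvature argument from \cite{CJK}. Finally, the improvement of flatness of \cite{AC,KT04} shows that the limit domain is a half-space.

We keep from \cite{AMT} the plan of blowing up, reducing to cones by the formula of Weiss, and using there that the exterior is connected. The rest is replaced by two integral identities. The first is the Rellich identity for the Green function, which we prove by mollification. It is stable under blow-up, and in the limit it says that the stress tensor
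\[
T=2\nabla v\otimes\nabla v-\bigl(|\nabla v|^2+\chi_{\{v>0\}}\bigr)I
\]
of the limit function $v$ is divergence free. So we never have to identify the surface measure or the Poisson kernel of a rough limit domain. The second identity is the main new point. If $v$ is homogeneous, then $T$ gives rise to a potential on $\bS^2$, an Airy stress function. Because the exterior is connected, the potential can be chosen to vanish wherever $v$ does, and an integration by parts gives
\begin{equation}\label{eqkey}
\int_{\bS^2}v\,\bigl(1-|\nabla v|^2\bigr)\,d\HH^2=0.
\end{equation}
As $|\nabla v|\le1$, the cone is a half-space. This needs no regularity of its boundary, so it applies to the blow-ups of $v$ as well as to its blow-downs. The Weiss energy of $v$ is therefore constant, and improvement of flatness is not needed. Apart from the standard facts listed in Section \ref{secprelim}, the proof is self-contained.

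Several of the ingredients have a history. Pseudo-blow-ups and the computation in Section \ref{secproof} come from \cite{KT03}; letting the centers escape to infinity comes from \cite{AMT}. A Rellich identity for chord-arc domains appears in the appendix of \cite{KT03}, and the stationarity of weak solutions of the one-phase problem is proved in \cite[Theorem 5.1]{Weiss} and \cite{DR}. Our proof of $|\nabla v|\le1$ is a known compactness argument, see \cite[Lemma 2.5]{ESV}. Comparing the Weiss energy at zero and at infinity is also a familiar device, see for example \cite{FS}. For cones over a \emph{smooth} disk the classification is known \cite{CJK,Souam,NP}. Playing an integral identity against a gradient bound is Weinberger's method \cite{Weinberger}. The Airy function is classical in plane elasticity, and Li and Yang \cite{LY} recently applied it to the stress tensor of a planar overdetermined problem. The example for $d\ge4$ is due to Hong \cite{Hong}, as pointed out in \cite{AMT}; we include a complete verification.

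\section{Preliminaries}\label{secprelim}

We write $B_r=B(0,r)$ and $t^\pm=\max(\pm t,0)$. Lebesgue measure is $m$, and $A:B=\sum A_{ij}B_{ij}$ for matrices. The letters $C,c$ stand for positive constants that may change from line to line. Given an open set $\Omega\subset\R^d$, we put $\Omega_\ext=\R^d\setminus\overline\Omega$ and $\sigma=\HH^{d-1}|_{\partial\Omega}$. The signed distance $\delta_\Omega$ equals $\dist(\cdot,\partial\Omega)$ in $\Omega$ and $-\dist(\cdot,\partial\Omega)$ elsewhere.

\begin{definition}
We call $\Omega$ a \emph{two-sided chord-arc domain} if, for some constant $C_0$ and for both $G=\Omega$ and $G=\Omega_\ext$, the following hold whenever $\xi\in\partial\Omega$ and $0<r<\diam\partial\Omega$.
\begin{itemize}
\item \emph{Corkscrews:} $B(\xi,r)\cap G$ contains a ball of radius $r/C_0$.
\item \emph{Harnack chains:} two points $x,y\in G$ at distance at least $s$ from $\partial\Omega$, with $|x-y|<\Lambda s$, are joined by a chain of at most $N(\Lambda)$ successively intersecting balls $B\subset G$ with $C_0^{-1}\le\dist(B,\partial\Omega)/\diam B\le C_0$.
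\item \emph{AD-regularity:} $C_0^{-1}r^{d-1}\le\sigma(B(\xi,r))\le C_0r^{d-1}$.
\end{itemize}
\end{definition}

\begin{definition}
A function $g\in L^2_\loc(\sigma)$ is in $\VMO(\sigma)$ if
\[
\lim_{r\to0}\,\sup_{\xi\in\partial\Omega}\,\fint_{B(\xi,r)}\Bigl|g-\fint_{B(\xi,r)}g\,d\sigma\Bigr|^2d\sigma=0.
\]
\end{definition}

From here until the end of Section \ref{secproof}, $\Omega\subset\R^3$ is a two-sided chord-arc domain with $\log h\in\VMO(\sigma)$. We will use four standard facts.

\subsection*{The Green function}
Let $u$ be the Green function with pole $p\in\Omega$ or $p=\infty$, extended by zero outside $\Omega$. Away from $p$, it is continuous, it is positive and harmonic in $\Omega$, and $\Delta u$ is the harmonic measure. For $p=\infty$ these properties define $u$ and the harmonic measure up to a common factor; see \cite{JK} and \cite[Lemma 3.7]{KT99}. Harmonic measure is absolutely continuous with respect to $\sigma$ \cite{DJ,Semmes} and $h$ is its density, so that
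\[
\Delta u=h\,\sigma\quad\text{in }\R^3\setminus\{p\}.
\]
We fix $r_0>0$ smaller than $\diam\partial\Omega$ and $\dist(p,\partial\Omega)$.

\subsection*{The normal}
By AD-regularity and the corkscrew condition, $\Omega$ has locally finite perimeter and $\sigma$-a.e.\ point lies in its reduced boundary. The theorems of De Giorgi and Federer \cite[Chapter 5]{EG} then give
\begin{equation}\label{eqgauss}
\int_\Omega\dv X\,dm=\int X\cdot\vec n\,d\sigma\quad\text{for }X\in C_c^\infty(\R^3;\R^3).
\end{equation}
They also show that for $\sigma$-a.e.\ $\xi$, as $\ve\to0$, the sets $(\Omega-\xi)/\ve$ converge in $L^1_\loc$ to $\{y\cdot\vec n(\xi)<0\}$, and their surface measures converge weakly to $\HH^2|_{\vec n(\xi)^\perp}$.

\subsection*{The John--Nirenberg inequality}
Set $a(\xi,r)=\exp\fint_{B(\xi,r)}\log h\,d\sigma$, and let $\eta(r)$ be the supremum of the mean oscillations of $\log h$ on balls of radius at most $r$ centered on $\partial\Omega$. Thus $\eta(r)\to0$ as $r\to0$. For small $r$, AD-regularity gives
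\begin{equation}\label{eqa}
\Bigl|\log\frac{a(\xi',r')}{a(\xi,r)}\Bigr|\le C\Bigl(\frac r{r'}\Bigr)^2\eta(r)\quad\text{if }B(\xi',r')\subset B(\xi,r).
\end{equation}
The John--Nirenberg inequality for doubling measures \cite[Chapter 3]{BB} says that $|\log(h/a(\xi,r))|>t$ on at most a proportion $Ce^{-ct/\eta(Cr)}$ of $B(\xi,r)\cap\partial\Omega$. Integrating in $t$ and using \eqref{eqa}, we get for every $R\ge1$
\begin{equation}\label{eqjn}
\lim_{r\to0}\,\sup_{\xi\in\partial\Omega}\,\fint_{B(\xi,Rr)}\Bigl|\frac h{a(\xi,r)}-1\Bigr|^4d\sigma=0.
\end{equation}
In particular, $h\in L^4_\loc(\sigma)$.

\subsection*{Subharmonic functions}
If $w\ge0$ is continuous and subharmonic near $\overline B(z,2r)\subset\R^3$ and $w(z)=0$, the formulas of Poisson and Jensen yield
\begin{equation}\label{eqjensen}
\max_{\overline B(z,r)}w\le C\fint_{\partial B(z,2r)}w\,d\HH^2=C\int_0^{2r}\frac{(\Delta w)(B(z,s))}{4\pi s^2}\,ds.
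\end{equation}
If $w$ is a difference of continuous subharmonic functions, then $w\in W^{1,2}_\loc$, and for test functions $\vphi$,
\begin{equation}\label{eqenergy}
\int\vphi\,|\nabla w|^2\,dm=\frac12\int w^2\Delta\vphi\,dm-\int\vphi\,w\,d(\Delta w).
\end{equation}

\section{The Rellich identity for the Green function}

For $q\in\R^3$ let $Q(q)=2q\otimes q-|q|^2I$. Note that $\dv Q(\nabla w)=2\Delta w\,\nabla w$ when $w$ is smooth.

\begin{lemma}\label{lemrellich}
For every $X\in C_c^\infty(\R^3\setminus\{p\};\R^3)$,
\[
\int Q(\nabla u):DX\,dm=\int h^2\,X\cdot\vec n\,d\sigma.
\]
\end{lemma}

\begin{proof}
Let $\rho\in C_c^\infty(B_1)$ be a radial mollifier, $\rho_\ve=\ve^{-3}\rho(\cdot/\ve)$ and $u_\ve=\rho_\ve*u$. For $\xi\in\partial\Omega$ put $w_{\xi,\ve}(y)=u(\xi+\ve y)/\ve$. If $\ve$ is small, then $\Delta u_\ve=\rho_\ve*(h\sigma)$ on $\supp X$, and by Fubini's theorem
\begin{equation}\label{eqmoll}
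\int Q(\nabla u_\ve):DX\,dm=-2\int(X\cdot\nabla u_\ve)\,\Delta u_\ve\,dm=-2\int F_\ve\,h\,d\sigma,
\end{equation}
where
\[
F_\ve(\xi)=\int\rho(y)\,X(\xi+\ve y)\cdot(\nabla\rho*w_{\xi,\ve})(y)\,dy.
\]
The left side of \eqref{eqmoll} converges to the left side of the lemma, since $u\in W^{1,2}_\loc(\R^3\setminus\{p\})$.

The maximal function $Mh(\xi)=\sup_{s<r_0}s^{-2}\int_{B(\xi,s)}h\,d\sigma$ is in $L^2_\loc(\sigma)$, by the Hardy--Littlewood theorem. By \eqref{eqjensen},
\begin{equation}\label{eqdom}
0\le w_{\xi,\ve}(y)\le C\,Mh(\xi)\,|y|\quad\text{if }2\ve|y|<r_0.
\end{equation}
Hence $|F_\ve|\le C\,Mh$, and the $F_\ve$ vanish outside a fixed compact set. By dominated convergence, it remains to show that $F_\ve\to-\frac12h\,X\cdot\vec n$ $\sigma$-a.e.

Let $\xi$ be a Lebesgue point of $h$ with $Mh(\xi)<\infty$ at which $\Omega$ blows up to a half-space, and write $n=\vec n(\xi)$. By \eqref{eqdom}, the functions $w_{\xi,\ve}$ are locally bounded as $\ve\to0$. Any weak-$*$ limit $w$ of them vanishes on $\{y\cdot n>0\}$ and satisfies $\Delta w=h(\xi)\HH^2|_{n^\perp}$. So $w-h(\xi)(y\cdot n)^-$ is an entire harmonic function which vanishes on a half-space. Thus $w=h(\xi)(y\cdot n)^-$, and the whole family converges to $w$. Since $\rho*\rho$ is even and has integral $1$,
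\[
\lim_{\ve\to0}F_\ve(\xi)=X(\xi)\cdot\int(\rho*\rho)\,\nabla w\,dm=-\frac12\,h(\xi)\,X(\xi)\cdot n.\qedhere
\]
\end{proof}

\section{Pseudo-blow-ups are stationary}

Given $\xi_j\in\partial\Omega$ and $r_j\to0$, we set $\Omega_j=(\Omega-\xi_j)/r_j$ and
\[
u_j(x)=\frac{u(\xi_j+r_jx)}{r_j\,a(\xi_j,r_j)},\qquad h_j(x)=\frac{h(\xi_j+r_jx)}{a(\xi_j,r_j)}.
\]
Let $\delta_j$, $\sigma_j$ and $\vec n_j$ be the signed distance, surface measure and outer normal of $\Omega_j$. On any fixed ball we have $\Delta u_j=h_j\sigma_j$ for $j$ large, and by \eqref{eqjn},
\begin{equation}\label{eqhj}
\lim_{j\to\infty}\int_{B_R}|h_j-1|^4\,d\sigma_j=0\quad\text{for all }R>0.
\end{equation}
A \emph{pseudo-blow-up} is a locally uniform limit $(v,\delta)$ of such a sequence $(u_j,\delta_j)$. We associate with it the sets
\[
U=\{\delta>0\},\qquad V=\{\delta<0\},\qquad\Gamma=\{\delta=0\}.
\]

\begin{propo}\label{propblow}
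Every sequence $(u_j,\delta_j)$ as above has a locally uniformly convergent subsequence. If $(u_j,\delta_j)\to(v,\delta)$, then:
\begin{itemize}
\item[(a)] $U$ and $V$ are connected, $0\in\Gamma=\partial U=\partial V$, $m(\Gamma)=0$, and $|\delta|=\dist(\cdot,\Gamma)$. Also, $\chi_{\Omega_j}\to\chi_U$ a.e.
\item[(b)] $\sigma_j\to\Delta v$ weakly. The function $v$ is positive and harmonic in $U$, vanishes elsewhere, and is Lipschitz with a constant depending only on $C_0$.
\item[(c)] The matrix field $T=Q(\nabla v)-\chi_UI$ satisfies $\dv T=0$ in $\R^3$ in the sense of distributions.
\end{itemize}
\end{propo}

\begin{proof}
The $\delta_j$ are $1$-Lipschitz and vanish at $0$. By \eqref{eqhj} and H\"older's inequality, $(\Delta u_j)(B(z,s))\le C_R\,s^{3/2}$ for $z\in\partial\Omega_j$, $B(z,s)\subset B_{4R}$ and $j$ large. Then \eqref{eqjensen} gives $u_j\le C_R|\delta_j|^{1/2}$ on $B_R$. Together with the interior gradient estimate for harmonic functions, this makes the $u_j$ locally uniformly $\frac12$-H\"older. The Arzel\`a--Ascoli theorem now provides the subsequence.

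(a) For any $x$, the points of $\partial\Omega_j$ nearest to $x$ subconverge to a point $z\in\Gamma$ with $|x-z|=|\delta(x)|$. So $|\delta|=\dist(\cdot,\Gamma)$, and each $z\in\Gamma$ is a limit of points $z_j\in\partial\Omega_j$. Passing to the limit in the corkscrew condition at $z_j$, we see that each ball $B(z,s)$ contains a ball of radius $s/C_0$ in $U$ and another one in $V$. Hence $\Gamma=\partial U=\partial V$. Moreover $\Gamma$ has no density points, so $m(\Gamma)=0$. Clearly $\chi_{\Omega_j}\to\chi_U$ off $\Gamma$.

Let $x,y\in U$. For $j$ large they are joined by Harnack chains in $\Omega_j$ with a bounded number of balls. These chains stay in a fixed compact set, and $\delta_j\ge c>0$ on them. So for $j$ large they lie in $U$, which is therefore connected. The same argument applies to $V$.

(b) We have $h_j\sigma_j=\Delta u_j\to\Delta v$, and so $\sigma_j\to\Delta v$ by \eqref{eqhj}. By AD-regularity, $\Delta v\neq0$ and $(\Delta v)(B(z,s))\le Cs^2$ for all balls. The function $v\ge0$ is harmonic in $U$ and vanishes outside $U$. As $U$ is connected and $v\not\equiv0$, it is positive in $U$. By \eqref{eqjensen}, $v\le C\delta$ in $U$, whence $|\nabla v|\le C$.

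(c) Applying \eqref{eqenergy} to $u_j-v$ shows that $\nabla u_j\to\nabla v$ in $L^2_\loc$. For $X\in C_c^\infty(\R^3;\R^3)$ and $j$ large, Lemma \ref{lemrellich} and \eqref{eqgauss} give, after rescaling,
\[
\int\bigl(Q(\nabla u_j)-\chi_{\Omega_j}I\bigr):DX\,dm=\int(h_j^2-1)\,X\cdot\vec n_j\,d\sigma_j.
\]
The left side tends to $\int T:DX\,dm$, and the right side tends to $0$ by \eqref{eqhj}.
\end{proof}

Let $\BB$ be the set of all pseudo-blow-ups of $\Omega$. Since $v$ determines $U$ and hence $\delta$, we simply write $v\in\BB$. Convergence in $\BB$ will mean locally uniform convergence of both $v$ and $\delta$.

\begin{lemma}\label{lemcompact}
The set $\BB$ is compact. If $v\in\BB$, $z\in\Gamma$ and $s>0$, then $v_{z,s}=v(z+s\,\cdot)/s$ belongs to $\BB$.
\end{lemma}

\begin{proof}
The pairs $(v,\delta)$ are uniformly Lipschitz and vanish at $0$, and $\BB$ is closed by a diagonal argument. For the second claim, let $(u_j,\delta_j)\to(v,\delta)$ and choose $z_j\in\partial\Omega_j$ with $z_j\to z$. By \eqref{eqa}, $a(\xi_j+r_jz_j,sr_j)/a(\xi_j,r_j)\to1$. Hence the centers $\xi_j+r_jz_j$ and radii $sr_j$ produce the limit $v_{z,s}$.
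\end{proof}

\section{The gradient bound}

By a \emph{half-space solution} we mean a function $(x\cdot e)^+$ with $|e|=1$.

\begin{lemma}\label{lemmax}
If $v\in\BB$ and $|\nabla v|$ attains its supremum over $U$ at a point of $U$, then $v$ is a half-space solution.
\end{lemma}

\begin{proof}
In the connected set $U$ we have $\Delta|\nabla v|^2=2|D^2v|^2$. By the strong maximum principle $|\nabla v|$ is constant there, and then $D^2v=0$. Since $v>0$ in $U$, $v=0$ on $\partial U$ and $0\in\partial U$, it follows that $v=(x\cdot e)^+$ for some $e\ne0$. Then $T=(Q(e)-I)\chi_{\{x\cdot e>0\}}$, and $\dv T=0$ means that $0=(Q(e)-I)e=(|e|^2-1)e$.
\end{proof}

\begin{lemma}\label{lemgrad}
Every $v\in\BB$ satisfies $|\nabla v|\le1$ in $U$.
\end{lemma}

\begin{proof}
Let $L=\sup_{v\in\BB}\sup_U|\nabla v|<\infty$, and pick $(v_k,\delta_k)\in\BB$ and $x_k\in\{\delta_k>0\}$ with $|\nabla v_k(x_k)|\to L$. Rescaling about a zero of $\delta_k$ nearest to $x_k$, we may assume by Lemma \ref{lemcompact} that $|x_k|=\delta_k(x_k)=1$, that $x_k\to x$, and that $v_k\to v\in\BB$. Then $\delta(x)=1$, and the $v_k$ are eventually harmonic in $B(x,1/2)$. So $x\in U$ and $|\nabla v(x)|=L$, and Lemma \ref{lemmax} gives $L=1$.
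\end{proof}

\section{Application of the Airy function: cones are half-spaces in $\R^3$}

The next lemma is the only place where the dimension matters, and the only place where we use that $V$ is connected.

\begin{lemma}\label{lemcone}
If $v\in\BB$ is homogeneous of degree one, then it is a half-space solution.
\end{lemma}

\begin{proof}
Write $v(r\theta)=rf(\theta)$ with $\theta\in\bS^2$. All integrals below are over $\bS^2$, and $\nabla_\theta$, $\Delta_\theta$ are the gradient and Laplacian of the sphere. The function $f$ is Lipschitz, it vanishes outside $\Sigma=U\cap\bS^2$, and in $\Sigma$
\[
\Delta_\theta f+2f=0,\qquad\nabla v=\nabla_\theta f+f\theta.
\]
By Proposition \ref{propblow}(a), the set $\Sigma'=V\cap\bS^2$ is connected and its closure is $\bS^2\setminus\Sigma$.

Consider the bounded symmetric $3\times3$ matrix field $A$ on $\bS^2$ defined by
\[
e\cdot Ae'=(\theta\times e)\cdot\bigl(T+3f^2I\bigr)(\theta\times e'),\qquad e,e'\in\R^3.
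\]
It vanishes on $\Sigma'$. Also $A\theta=0$, so each $Ae$ is tangent to the sphere, and
\[
\tr A=2|\nabla_\theta f|^2-2\bigl(|\nabla_\theta f|^2+f^2+\chi_\Sigma\bigr)+6f^2=4f^2-2\chi_\Sigma.
\]

\medskip
\noindent{\bf Step 1:} for each $e\in\R^3$, the field $Ae$ is curl free on $\bS^2$.

Take $\vphi\in C^\infty(\bS^2)$ and $0\le\zeta\in C_c^\infty(0,\infty)$, $\zeta\not\equiv0$. We test $\dv T=0$ with $X(x)=\zeta(r)\vphi(\theta)\,x\times e$, where $x=r\theta$. Since $T$ is symmetric and $x\mapsto x\times e$ is antisymmetric,
\[
T:DX=(\theta\times e)\cdot T\bigl(\zeta\,\nabla_\theta\vphi+r\zeta'\vphi\,\theta\bigr).
\]
Here $T$ depends only on $\theta$, and $(\theta\times e)\cdot T\theta=(\theta\times e)\cdot\nabla_\theta(f^2)$. Integrating in polar coordinates, with $\int_0^\infty r^3\zeta'\,dr=-3\int_0^\infty r^2\zeta\,dr$, we obtain
\[
\int(\theta\times e)\cdot T\nabla_\theta\vphi=3\int\vphi\,(\theta\times e)\cdot\nabla_\theta(f^2)=-3\int f^2\,(\theta\times e)\cdot\nabla_\theta\vphi.
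\]
The last equality holds because $\theta\times e$ is divergence free on $\bS^2$. As $\theta\times(\theta\times\nabla_\theta\vphi)=-\nabla_\theta\vphi$, we have shown that $\int Ae\cdot(\theta\times\nabla_\theta\vphi)=0$ for all $\vphi$, which is the claim.

\medskip
\noindent{\bf Step 2:} the Airy function.

Since $\bS^2$ is simply connected, there are Lipschitz functions $Y_1,Y_2,Y_3$ on $\bS^2$ with $\nabla_\theta Y_i=Ae_i$, where $e_1,e_2,e_3$ is the standard basis. They are constant on the connected set $\Sigma'$. Subtracting constants, we may assume that they vanish on $\Sigma'$, and hence on all of $\bS^2\setminus\Sigma$. Put $\psi=\sum_i\theta_iY_i$. Because $\sum_i\theta_i\nabla_\theta Y_i=A\theta=0$, the gradient
\[
\nabla_\theta\psi=\sum_iY_i\,\nabla_\theta\theta_i
\]
is Lipschitz. Now $\nabla_\theta\theta_i$ is the tangential part of $e_i$ and $\Delta_\theta\theta_i=-2\theta_i$, so taking the divergence gives $\Delta_\theta\psi=\tr A-2\psi$. Thus
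\begin{equation}\label{eqairy}
\Delta_\theta\psi+2\psi=4f^2-2\chi_\Sigma\ \text{ a.e.\ on }\bS^2,\qquad\psi=0\ \text{ on }\bS^2\setminus\Sigma.
\end{equation}

\medskip
\noindent{\bf Step 3:} proof of \eqref{eqkey}.

If $\phi$ is Lipschitz and vanishes outside $\Sigma$, then it is the $W^{1,2}$ limit of the functions $(\phi-\ve)^+-(\phi+\ve)^-$, which are compactly supported in $\Sigma$. The equation for $f$ therefore gives
\[
\int\nabla_\theta f\cdot\nabla_\theta\phi=2\int f\phi.
\]
For $\phi=\psi$ this reads $\int f(\Delta_\theta\psi+2\psi)=0$, that is, $\int f=2\int f^3$ by \eqref{eqairy}. For $\phi=f^2$ it reads $\int f|\nabla_\theta f|^2=\int f^3$. Consequently,
\[
\int f\,\bigl(1-|\nabla v|^2\bigr)=\int f-\int f^3-\int f\,|\nabla_\theta f|^2=0.
\]
By Lemma \ref{lemgrad} the integrand on the left is non-negative. Hence $|\nabla v|\equiv1$ in $U$, and Lemma \ref{lemmax} applies.
\end{proof}

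\section{The Weiss formula: all pseudo-blow-ups are half-spaces}

For $v\in\BB$ and $r>0$ define
\[
E(r)=\int_{B_r}\bigl(|\nabla v|^2+\chi_U\bigr)\,dm,\qquad
W(v,r)=\frac{E(r)}{r^3}-\frac1{r^4}\int_{\partial B_r}v^2\,d\HH^2.
\]
The function $W(v,\cdot)$ is bounded and locally Lipschitz, and $W(v_{0,s},r)=W(v,sr)$. We recall the proof of the monotonicity formula.

\begin{lemma}[Weiss \cite{Weiss}]\label{lemweiss}
For $v\in\BB$, the function $W(v,\cdot)$ is non-decreasing. If it is constant, then $v$ is homogeneous of degree one.
\end{lemma}

\begin{proof}
We have $\dv(Tx)=\tr T=-|\nabla v|^2-3\chi_U$. Also $\dv(v\nabla v)=|\nabla v|^2$, because $v$ vanishes on the support of $\Delta v$. Integrating these identities over $B_r$ gives, for a.e.\ $r$,
\[
2r\int_{\partial B_r}(\partial_rv)^2-rE'(r)=-3E(r)+2\int_{B_r}|\nabla v|^2=-3E(r)+2\int_{\partial B_r}v\,\partial_rv.
\]
On the other hand, the derivative of $r^{-4}\int_{\partial B_r}v^2$ is $2r^{-4}\int_{\partial B_r}v\,\partial_rv-2r^{-5}\int_{\partial B_r}v^2$. Therefore
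\[
\frac{d}{dr}W(v,r)=\frac2{r^3}\int_{\partial B_r}\Bigl(\partial_rv-\frac vr\Bigr)^2d\HH^2,
\]
and both statements follow.
\end{proof}

\begin{propo}\label{prophalf}
Every $v\in\BB$ is a half-space solution.
\end{propo}

\begin{proof}
First, $W(\cdot,r)$ is continuous on $\BB$. Indeed, if $v_k\to w$ in $\BB$, then $\nabla v_k\to\nabla w$ and $\chi_{\{v_k>0\}}\to\chi_{\{w>0\}}$ boundedly at each point off the null set $\partial\{w>0\}$.

By Lemma \ref{lemcompact} there are $s_k\to0$ such that $v_{0,s_k}\to w\in\BB$. Then $W(w,r)=\lim_kW(v,s_kr)=W(v,0+)$ for every $r$. By Lemmas \ref{lemweiss} and \ref{lemcone}, $w$ is a half-space solution, so $W(v,0+)=W(x_3^+,1)$. The same argument with $s_k\to\infty$ gives $W(v,\infty)=W(x_3^+,1)$. Hence the monotone function $W(v,\cdot)$ is constant, and the same two lemmas apply to $v$ itself.
\end{proof}

\section{The proof of Theorem \ref{teo} in $\R^3$}\label{secproof}

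Suppose that $\vec n\notin\VMO(\sigma)$. Then there are $\xi_j\in\partial\Omega$ and $r_j\to0$ such that
\begin{equation}\label{eqcontra}
\int_{B_1}|\vec n_j+e|^2\,d\sigma_j\ge c>0\quad\text{for all $j$ and all }e\in\R^3.
\end{equation}
By Propositions \ref{propblow} and \ref{prophalf}, along a subsequence $u_j\to(x\cdot e)^+$ for some unit vector $e$. Moreover, $\chi_{\Omega_j}\to\chi_{\{x\cdot e>0\}}$ a.e., and $\sigma_j\to\Delta(x\cdot e)^+=\HH^2|_{e^\perp}$ weakly. Take $\vphi\in C_c^\infty(\R^3)$ with $\vphi\ge\chi_{B_1}$. Since $|\vec n_j+e|^2=2+2e\cdot\vec n_j$, formula \eqref{eqgauss} gives
\begin{align*}
\frac12\int\vphi\,|\vec n_j+e|^2\,d\sigma_j&=\int\vphi\,d\sigma_j+\int_{\Omega_j}e\cdot\nabla\vphi\,dm\\
&\longrightarrow\int_{e^\perp}\vphi\,d\HH^2+\int_{\{x\cdot e>0\}}e\cdot\nabla\vphi\,dm=0.
\end{align*}
This contradicts \eqref{eqcontra}. \qed

\section{The counterexample in dimensions $d\ge4$}

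We now verify that Hong's cone \cite{Hong} proves the second part of Theorem \ref{teo}. Write the points of $\R^d$ as $(x,y,z)\in\R^2\times\R^2\times\R^{d-4}$, and set $r^2=|x|^2+|y|^2$ and $t=|y|^2/r^2$. On $\bS^3$ one has $|\nabla_\theta t|^2=4t(1-t)$ and $\Delta_\theta t=4(1-2t)$. So $rF(t)$ is harmonic when
\[
4t(1-t)F''+4(1-2t)F'+3F=0.
\]
This equation is solved for $|t|<1$ by $F(t)=\sum_{k\ge0}c_kt^k$, where
\[
c_0=1,\qquad c_{k+1}=\frac{(2k-1)(2k+3)}{4(k+1)^2}\,c_k.
\]
We have $-1<c_k<0$ for $k\ge1$, and $c_1+c_2+c_3=-\frac34-\frac{15}{64}-\frac{35}{256}<-1$. Hence $F'<0$ on $[0,1)$, and $F$ has a unique zero $t_0\in(0,1)$. With $\lambda=\sqrt{t_0/(1-t_0)}$, define
\[
\Omega=\{|y|<\lambda|x|\},\qquad u=\frac{rF(t)}{2\sqrt{t_0(1-t_0)}\,|F'(t_0)|}\ \text{ in }\Omega,\qquad u=0\ \text{ elsewhere}.
\]

\subsection*{The domain is two-sided chord-arc}
The boundary is the product of $\R^{d-4}$ and a cone over a smooth torus in $\bS^3$, so it is AD-regular. The other conditions are preserved by invertible linear maps, so we may check them for $\lambda=1$. Then exchanging $x$ and $y$ exchanges $\Omega$ and $\Omega_\ext$, and it suffices to consider $\Omega$, where $\delta_\Omega=(|x|-|y|)/\sqrt2$. A corkscrew point at scale $s$ is obtained from a boundary point by increasing $|x|$ by $s/2$.

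Given $P=(x,y,z)$ and $P'=(x',y',z')$ in $\Omega$ with $|x|\le|x'|$, move $x$ radially until its length is $|x'|$. Then move $(y,z)$ along a segment to $(y',z')$, and finally rotate the first component to $x'$ along the shorter arc. This path has length at most $(2+\pi)|P-P'|$, and $\delta_\Omega\ge\min(\delta_\Omega(P),\delta_\Omega(P'))$ on it. Covering it by balls $B(w,\delta_\Omega(w)/2)$ centered on the path gives a Harnack chain.

\subsection*{The Poisson kernel is constant}
The function $u$ is Lipschitz in $\R^d$ and is positive and harmonic in $\Omega$, so it is a Green function with pole at infinity. Away from $\{r=0\}$ the boundary is smooth and $|\nabla u|=1$ on it, so $\Delta u=\sigma$ there by Green's formula. Cutting off a test function in $\{r<\ve\}$ produces an error $O(\ve^3)$, because $\nabla u$ is bounded. Thus $\Delta u=\sigma$ in $\R^d$, that is, $h\equiv1$.

\subsection*{The normal is not in $\VMO$}
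Since $\Omega=-\Omega$, the normal is an odd function. Its mean over $B_s$ is therefore zero, and its mean oscillation over $B_s$ equals $1$ for every $s>0$. This completes the proof of Theorem \ref{teo}. \qed

\end{document}
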